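\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsrefs,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}

\title{Kan subdivision and limits of simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\:}{\colon}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\id}{id}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\begin{abstract}
For every diagram of simplicial sets, the canonical map from the Kan
subdivision of the limit to the limit of the Kan subdivisions has empty
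or contractible point inverses.  For a finite indexing category, this map
is always simple if and only if every sieve has trivial first integral
cohomology.  This covers fiber products, but not equalizers.  For products
of finite simplicial sets the map is even a uniform limit of
homeomorphisms, and we determine all finite indexing categories with that
property.
\end{abstract}
\maketitle{}

\section{Introduction}

\noindent
The subdivision functor $\Sd$ of Kan \cite{Kan}*{\S7} preserves colimits
of simplicial sets, but not limits.  If $X \: j \mapsto X_j$ is a diagram
of simplicial sets, indexed by a small category $J$, then the subdivided
projections assemble to a map
$$
\kappa \: \Sd(\lim X) \longto \lim \Sd X \,.
$$
We ask how far $\kappa$ is from being an isomorphism.

\begin{definition}
Let $f \: A \to B$ be a map of finite simplicial sets.  Following
\cite{WJR}*{2.1.1}, we call $f$ \emph{simple} if every point inverse of
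$|f|$ is contractible, and in particular non-empty.  We call $f$ a
\emph{near-homeomorphism} if $|f|$ is a uniform limit of homeomorphisms
$|A| \to |B|$.
\end{definition}

It is well known that near-homeomorphisms are simple.  The converse fails
already for $\Delta[1] \to \Delta[0]$.  Fjellbo and Rognes
\cite{FR}*{Theorem~1.2} proved that $\kappa$ is simple for the product of
two finite simplicial sets.  We extend their theorem from products to
arbitrary limits, and strengthen its conclusion from a simple map to a
near-homeomorphism.  Our first result has no hypotheses.

\begin{theorem} \label{thm_fibers}
For any small diagram of simplicial sets, each point inverse of $|\kappa|$
is either empty or contractible.
\end{theorem}

Empty point inverses do occur, and for finite $J$ we can say exactly when.
A \emph{sieve} in $J$ is a full subcategory $U$ that contains the source of
every morphism whose target lies in $U$.  We call $J$ \emph{admissible} if
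$H^1(U; \bZ) = 0$ for every sieve $U$ in $J$, where the cohomology is that
of the nerve.

\begin{theorem} \label{thm_simple}
For a finite category $J$ the following are equivalent.
\begin{enumerate}
\item[(a)] $J$ is admissible.
\item[(b)] All point inverses of $|\kappa|$ are contractible, for every
$J$-diagram of simplicial sets.
\item[(c)] $\kappa$ is simple for every $J$-diagram of finite simplicial
sets.
\item[(d)] $\kappa$ is surjective for every $J$-diagram of standard
simplices.
\end{enumerate}
In particular, $\Sd(X \times_Z Y) \to \Sd X \times_{\Sd Z} \Sd Y$ is simple
for all maps $X \to Z \leftarrow Y$ of finite simplicial sets.
\end{theorem}

An object of a category is \emph{weakly initial} if it admits a morphism to
every object.

\begin{theorem} \label{thm_near}
\textup{(a)}
For finite simplicial sets $X_1, \dots, X_r$, the map
$$
\kappa \: \Sd(X_1 \times \dots \times X_r)
	\longto \Sd X_1 \times \dots \times \Sd X_r
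$$
is a near-homeomorphism.

\textup{(b)}
Let $J$ be a finite category.  Then $\kappa$ is a near-homeomorphism for
every $J$-diagram of finite simplicial sets if and only if $J$ is
admissible and each of its connected components has a weakly initial
object.
\end{theorem}

For a function $f \: S \to S'$ and a finitely supported $t \: S \to
[0,\infty)$, we define functions $f_\vee t$ and $f_+ t$ on $S'$ by
$$
(f_\vee t)(v) = \max_{f(s) = v} t(s) \,, \qquad
(f_+ t)(v) = \sum_{f(s) = v} t(s) \,.
$$
Both are zero outside the image of $f$.  The contractibility assertions
above come down to the following statement, where $[n] = \{0 < \dots <
n\}$ and a \emph{chain} is a totally ordered subset.

\begin{proposition} \label{prop_main}
Let $L$ be a non-empty sublattice of $[n_1] \times \dots \times [n_r]$,
$r \ge 1$, with projections $\pi_j \: L \to [n_j]$, and let $w \: L \to
[0,1]$ be any function.  The space of functions $t \: L \to [0,1]$ that
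are supported on a chain and satisfy $(\pi_j)_\vee t = (\pi_j)_\vee w$ for
all $j$ is contractible.
\end{proposition}

\begin{example}
Finite discrete categories, free categories on finite oriented forests,
and finite groups are admissible.  A parallel pair of arrows is not.
Indeed, the equalizer of the two degeneracy maps $\Delta[2] \to \Delta[1]$
is the edge $\{0,2\}$, while the equalizer of their subdivisions also
contains the barycenter $\{0,1,2\}$.  A $3$-cube with its initial vertex
removed has contractible nerve, but is not admissible, since deleting its
terminal vertex leaves a sieve whose nerve is a circle.

Theorem~\ref{thm_simple} does not extend to infinite $J$ as it stands.  The
family of barycenters is a vertex of $\prod_{n\ge0} \Sd \Delta[n]$ that is
not in the image of $\kappa$.
\end{example}

\begin{remark}
These distinctions are invisible to homotopy theory, because $\kappa$ is
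a weak equivalence for every diagram.  To see this, let $d \: \Sd \to \id$
be the last vertex map, which is a weak equivalence \cite{Kan}*{\S7}, and
put $e = \lim d_{X_j}$.  Then $e \circ \kappa = d_{\lim X}$.  The
inclusions $\{\max S_0, \dots, \max S_r\} \subseteq S_r$, for flags $S_0
\subset \dots \subset S_r$ in $[n]$, give a natural simplicial homotopy
from $\Sd(d)$ to $d_{\Sd}$.  Passing to the limit, and composing with
$\Sd(\lim \Sd X) \to \lim \Sd^2 X$, we find that $\kappa \circ \Sd(e)$ is
homotopic to $d_{\lim \Sd X}$.  So $|\kappa|$ has both a left and a right
homotopy inverse.
\end{remark}

\begin{remark}
The theorem of \cite{FR} is the closest earlier result, and we know of no
later strengthening of it.  It was proved with iterated mapping cylinders
and an induction over posets of lattice paths.  Our proofs do not use it.
They rest on approximating a maximum by an $\ell^q$-norm, a device known in
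tropical geometry as Maslov dequantization, see Viro \cite{Vi}.

Fritsch and Puppe \cite{FPu}, see also \cite{FPi}*{\S4.6}, proved that
$|\Sd X|$ and $|X|$ are homeomorphic, although there is no natural
homeomorphism.  For Theorem~\ref{thm_near} we construct homeomorphisms that
are natural up to an arbitrarily small error.  As in their construction,
our formula involves pairs of nested faces and sections of degeneracy
operators.

Admissibility is related to the consistency problem for marginal
distributions of Vorob'ev \cite{Vo}, and more closely to work of Chen
\cite{Ch}.  Chen proved that all diagrams of sets and injections over a
finite poset have cocones if and only if all upward closed subsets are
simply connected.  The inductive half of our
Proposition~\ref{prop_sieves} follows the pattern of that proof.  For
categories other than posets the conditions differ, as a non-trivial finite
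group shows.
\end{remark}

Section~\ref{sec_applications} contains two applications.  In
Section~\ref{sec_outline} we deduce the three theorems from the results of
the later sections.  The point inverses are described in
Section~\ref{sec_weights} and contracted in Section~\ref{sec_contracting},
and Section~\ref{sec_sieves} decides when they are non-empty.
Sections~\ref{sec_homeo} and~\ref{sec_fiber_product} supply the positive
and the negative part of Theorem~\ref{thm_near}.

\section{Applications to iterated subdivision and improvement}
\label{sec_applications}

\noindent
We use three facts about maps of finite simplicial sets.  Composites of
simple maps are simple \cite{WJR}*{2.1.3(a)}.  If $f$ and $g \circ f$ are
simple, then so is $g$ \cite{WJR}*{2.1.3(b)}.  If $f$ is simple, then so is
$\Sd f$ \cite{WJR}*{2.3.3}.

\begin{proposition} \label{prop_iterated}
Let $X$ be a diagram of finite simplicial sets over a finite admissible
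category $J$.  The canonical map $\Sd^k(\lim X) \to \lim \Sd^k X$ is simple
for each $k\ge1$.  If $J$ is discrete, it is a near-homeomorphism.
\end{proposition}

\begin{proof}
The map is the composite of the maps $\Sd^{k-i}(\kappa_i)$ for $1 \le i \le
k$, where $\kappa_i$ is the canonical map for the diagram $\Sd^{i-1} X$.
So the first claim follows from Theorem~\ref{thm_simple}.
Near-homeomorphisms are closed under composition, and are preserved by
$\Sd$ according to Proposition~\ref{prop_natural} below.  So the second
claim follows from Theorem~\ref{thm_near}.
\end{proof}

A simplicial set is \emph{non-singular} if each non-degenerate simplex has
pairwise distinct vertices.  Let $B(X)$ be the nerve of the poset of
non-degenerate simplices of $X$.  There is a natural map $b_X \: \Sd X \to
B(X)$.  It is an isomorphism when $X$ is non-singular \cite{WJR}*{2.2.11},
and $b_{\Sd X}$ is simple when $X$ is finite \cite{WJR}*{2.5.5, 2.5.8}.
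With the conventions of \cite{FR}*{\S2}, the \emph{improvement functor} of
Waldhausen, Jahren and Rognes is $I(X) = B(\Sd X)$.  The case $Z =
\Delta[0]$ of the next result is \cite{FR}*{Proposition~2.1}.

\begin{proposition}
Let $X \to Z \leftarrow Y$ be maps of finite simplicial sets, with $Z$
non-singular.  Then $I(X \times_Z Y) \to I(X) \times_{I(Z)} I(Y)$ is
simple.
\end{proposition}

\begin{proof}
In the commutative square
$$
\xymatrix{
\Sd^2(X \times_Z Y) \ar[r] \ar[d]
	& \Sd^2 X \times_{\Sd^2 Z} \Sd^2 Y \ar[d] \\
I(X \times_Z Y) \ar[r] & I(X) \times_{I(Z)} I(Y)
}
$$
the left hand map is simple, and so is the upper one by
Proposition~\ref{prop_iterated}.  Since $\Sd Z \cong B(Z)$ is non-singular,
$b_{\Sd Z}$ is an isomorphism.  Each point inverse of the right hand map is
therefore the product of a point inverse of $|b_{\Sd X}|$ and one of
$|b_{\Sd Y}|$.  Thus that map is simple too, and we conclude by
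cancellation.
\end{proof}

\section{Outline of argument} \label{sec_outline}

\noindent
An \emph{operator} is an order-preserving function $[m] \to [n]$, and a
\emph{degeneracy operator} is a surjective one.  We shall see that
$|\Sd \Delta[n]|$ is the space of functions $[n] \to [0,1]$ with maximum
$1$, on which an operator $\alpha$ acts by $\alpha_\vee$.  Thus subdivision
replaces the sums in ordinary geometric realization by maxima.  Raising all
coordinates to a high power nearly turns maxima back into sums, and this is
how we obtain both the contractions and the homeomorphisms.

If $J$ is empty then $\kappa$ is the identity of $\Delta[0]$, so we assume
that $J$ is non-empty.

\begin{definition} \label{def_weighting}
A \emph{degeneracy diagram} $D$ is a functor on $J$ with values $D_j =
[n_j]$, such that each $D_f$ is a degeneracy operator.  Its limit $L = \lim
D$ is a sublattice of $\prod_j D_j$, with projections $\pi_j$.  A
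\emph{weighting} of $D$ is a family of functions $a_j \: D_j \to (0,1]$
with maximum $1$, such that $(D_f)_\vee a_j = a_k$ for each $f \: j \to k$.
Let $F(D,a)$ be the set of functions $t \: L \to [0,1]$ that are supported
on a finite chain and satisfy $(\pi_j)_\vee t = a_j$ for all $j$.
\end{definition}

We identify non-empty finite totally ordered sets with the appropriate
$[n]$.  The topology on $F(D,a)$ is specified in Section~\ref{sec_weights},
and is the evident one when $L$ is finite.

\begin{proof}[Proof of Theorem~\ref{thm_fibers}]
By Lemma~\ref{lem_point_inverse} each point inverse of $|\kappa|$ is
homeomorphic to a space $F(D,a)$.  By Corollary~\ref{cor_contractible},
which is derived from Proposition~\ref{prop_main}, this space is
contractible if some finitely supported $w \: L \to [0,1]$ satisfies
$(\pi_j)_\vee w = a_j$ for all $j$, and is empty otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_simple}]
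Proposition~\ref{prop_sieves} says that $J$ is admissible if and only if
all projections $\lim D \to D_j$ are surjective, for every degeneracy
diagram $D$.

Assume (a), let $(D,a)$ be a weighted degeneracy diagram, and put $w(s) =
\min_j a_j(s_j)$ for $s$ in the finite set $L$.  Then $(\pi_j)_\vee w \le
a_j$.  Given $j$ and $v \in D_j$, let $c = a_j(v)$.  The subsets $D^c_k =
\{ u \in D_k \mid a_k(u) \ge c \}$ form a degeneracy diagram, so there is
an $s \in \lim D^c \subseteq L$ with $s_j = v$.  It has $w(s) = c$.  Hence
$(\pi_j)_\vee w = a_j$, and (b) follows as in the previous proof.

Clearly (b) implies (c), and (c) implies (d).  Assume (d), and let $D$ be a
degeneracy diagram.  The nerves $ND_j$ form a diagram of standard simplices
with limit $NL$.  Their barycenters form a vertex of $\lim \Sd ND$, and a
preimage of that vertex under $\kappa$ is a chain in $L$ that projects onto
each $D_j$.  Hence (a) holds.
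\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_near}]
(a)
Let $K = X_1 \times \dots \times X_r$.  Proposition~\ref{prop_natural}
provides homeomorphisms $H_q^K \: |\Sd K| \to |K|$ and $H_q^{X_j} \:
|\Sd X_j| \to |X_j|$.  Geometric realization preserves finite products
\cite{Mi}, so the composite
$$
|\Sd K| \xrightarrow{H_q^K} |K| \cong \prod_j |X_j|
	\xrightarrow{\prod_j (H_q^{X_j})^{-1}} \prod_j |\Sd X_j|
$$
is a homeomorphism.  By the same proposition, its components converge
uniformly to those of $|\kappa|$ as $q \to \infty$.

(b)
Suppose first that $J$ is connected and admissible, with a weakly initial
object~$j$.  Then $\lim X \to X_j$ is injective.  Since $\Sd$ preserves
injections \cite{WJR}*{2.2.9}, $\kappa$ is injective.  It is surjective by
Theorem~\ref{thm_simple}, hence an isomorphism.  If $J$ has several
components of this kind, then $\kappa$ is the map of part~(a) for the
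limits over the components, followed by an isomorphism.

Conversely, a near-homeomorphism is surjective, so $J$ must be admissible
by Theorem~\ref{thm_simple}.  If some component has no weakly initial
object, then Proposition~\ref{prop_example} and Lemma~\ref{lem_cospan} give
a $J$-diagram of finite simplicial sets for which the source and target of
$|\kappa|$ are not homeomorphic.
\end{proof}

\section{Weights and point inverses} \label{sec_weights}

\noindent
Recall the Eilenberg--Zilber lemma: each simplex can be written uniquely as
$x\sigma$, with $x$ non-degenerate and $\sigma$ a degeneracy operator.  We
start from the classical cubical model for a barycentric subdivision.  Let
$$
T^n = \{ t \: [n] \to [0,1] \mid \max t = 1 \} \,.
$$

\begin{lemma} \label{lem_model}
There are homeomorphisms $|\Sd \Delta[n]| \cong T^n$, under which an
operator $\alpha$ acts by $\alpha_\vee$.  For any simplicial set $X$, the
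space $|\Sd X|$ is the quotient of $\coprod_n X_n \times T^n$ by the
relations $(x\alpha, t) \sim (x, \alpha_\vee t)$.  Each point has a unique
representative $(x,t)$ with $x$ non-degenerate and $t$ everywhere positive.
\end{lemma}

\begin{proof}
The simplicial set $\Sd \Delta[n]$ is the nerve of the poset of non-empty
subsets of $[n]$.  Map each subset to its indicator function, and extend
linearly over flags.  This is a continuous bijection onto $T^n$, since the
flag and the barycentric coordinates can be read off from the sets $\{t \ge
c\}$ for $0 < c \le 1$.  It is natural because
\begin{equation} \label{eq_level}
\{ \alpha_\vee t \ge c \} = \alpha(\{ t \ge c \})
	\qquad \text{for } c > 0 \,.
\end{equation}
The boundary $|\Sd \partial\Delta[n]|$ corresponds to the functions that
have a zero.  The remaining claims follow by applying the colimit
preserving functor $|\Sd(-)|$ to the presentation of $X$ as a colimit of
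simplices, and to its skeleton filtration.
\end{proof}

We write $[x,t]$ for the class of $(x,t)$, and call the preferred
representative its \emph{normal form}.  If $L$ is a poset, the lemma
identifies $|\Sd NL|$ with the set of functions $L \to [0,1]$ that have
maximum $1$ and are supported on a finite chain.  We topologize $F(D,a)$ as
a closed subspace of $|\Sd NL|$.

\begin{lemma} \label{lem_point_inverse}
Let $X$ be a $J$-diagram of simplicial sets, and let $b \in |\lim \Sd X|$.
There is a weighted degeneracy diagram $(D,a)$ with $|\kappa|^{-1}(b) \cong
F(D,a)$.
\end{lemma}

\begin{proof}
Let $[x_j, a_j]$ be the normal form of the image of $b$ in $|\Sd X_j|$, and
put $D_j = [n_j]$, where $n_j$ is the dimension of $x_j$.  For $f \: j \to
k$, let $X_f(x_j) = x' D_f$ be the Eilenberg--Zilber decomposition.  Then
$[x', (D_f)_\vee a_j]$ is a normal form, so $x' = x_k$ and $(D_f)_\vee a_j
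= a_k$.  Uniqueness of the decomposition makes $D$ a functor.  Let $L =
\lim D$, and let $\chi \: NL \to \lim X$ take a simplex $\tau = (\tau_j) \:
[n] \to L$ to $(x_j \tau_j)_j$.

A point of $|\lim \Sd X|$ is determined by its images in the $|\Sd X_j|$.
Indeed, any two points lie in a finite simplicial subset, which embeds in a
product of finitely many of the $\Sd X_j$.  Hence $|\Sd \chi|$ restricts to
a map
$$
\Phi \: F(D,a) \longto |\kappa|^{-1}(b) \,.
$$

Let $[\tau, t]$ be the normal form of a point in $F(D,a)$.  Then $\tau$ is
injective, and each $\tau_j$ is surjective because $a_j$ is positive.  So
$x_j \tau_j$ is an Eilenberg--Zilber decomposition, and $\chi(\tau)$
determines $\tau$.  If $\chi(\tau)$ factored through a proper degeneracy
operator, then so would every $\tau_j$, and hence $\tau$.  Therefore
$[\chi(\tau), t]$ is a normal form.  It follows that $\Phi$ is injective.

Let $[y,t]$ be the normal form of a point in $|\kappa|^{-1}(b)$, with $y =
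(y_j)_j$.  Comparing normal forms in $|\Sd X_j|$, we get $y_j = x_j \tau_j$
for a degeneracy operator $\tau_j$ with $(\tau_j)_\vee t = a_j$.  For $f \:
j \to k$ we have $x_k \tau_k = X_f(y_j) = x_k D_f \tau_j$, so $\tau_k = D_f
\tau_j$.  Thus $\tau = (\tau_j)$ is a simplex of $NL$, and $[y,t] =
\Phi[\tau,t]$.  So $\Phi$ is surjective.

Finally, only finitely many simplices $y$ occur in the normal forms of the
points in a compact subset of $|\kappa|^{-1}(b)$.  Such a subset therefore
lies in the image of a compact subset of $F(D,a)$.  Since
$|\kappa|^{-1}(b)$ is closed in a CW complex, it is compactly generated and
Hausdorff, and $\Phi$ is a homeomorphism.
\end{proof}

\section{Contracting spaces of weights} \label{sec_contracting}

\noindent
Let $L \subseteq [n_1] \times \dots \times [n_r]$ be as in
Proposition~\ref{prop_main}, and let $\Omega \subseteq [0,\infty)^L$ be the
closed subspace of functions that are supported on a chain.  Consider the
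linear map $m(p) = ((\pi_j)_+ p)_j$.  The following lemma is a form of the
standard triangulation of an order polytope \cite{St}.  We include the
short proof.

\begin{lemma} \label{lem_convex}
The map $m$ restricts to a homeomorphism from $\Omega$ onto the convex cone
$m([0,\infty)^L)$.
\end{lemma}

\begin{proof}
Write $\|s\| = s_1 + \dots + s_r$.  In the compact set of all $p \ge 0$
with a given value of $m(p)$, choose one that maximizes $\sum_s p(s)
\|s\|^2$.  If its support contained incomparable elements $s$ and $s'$, we
could move a small mass from each of them to $s \wedge s'$ and $s \vee s'$,
respectively.  This would preserve $m(p)$ and increase the sum.  So $p \in
\Omega$, which proves surjectivity.

Let $p \in \Omega$ be non-zero, and let $s$ be the least element of its
support.  Then $s_j$ is the least element of the support of $(\pi_j)_+ p$.
Moreover $p(s) = \min_j ((\pi_j)_+ p)(s_j)$, because the next element of
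the support, if there is one, exceeds $s$ in some coordinate.  So $m(p)$
determines $s$ and $p(s)$.  Subtracting this mass and repeating, we see
that $m|\Omega$ is injective.  It is proper, since each $(\pi_j)_+$
preserves the total mass, and hence it is a closed map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Put $a_j = (\pi_j)_\vee w$, and let $F$ be the space in question.  It lies
in the box
\begin{equation} \label{eq_box}
\prod_{s \in L} [0, \bar a(s)] \,, \qquad \bar a(s) = \min_j a_j(s_j) \,.
\end{equation}
A point $t$ of the box is in $F$ if and only if its support is a chain and,
whenever $a_j(v) > 0$, there is an $s$ with $s_j = v$ and $t(s) = \bar a(s)
= a_j(v)$.  Hence $F$ is a union of closed faces of the box.  In
particular, it is a retract of some neighborhood $V$ in $\bR^L$.

Let $\ell$ be the number of elements in $L$.  For $q \ge 1$ let $W_q$ be
the set of $t \in \Omega$ such that
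$$
a_j(v)^q \le \sum_{s_j = v} t(s)^q \le \ell \cdot a_j(v)^q
	\qquad \text{for all $j$ and $v$.}
$$
Then $F \subseteq W_q$.  By Lemma~\ref{lem_convex}, the map $t \mapsto
m(t^q)$ is a homeomorphism from $W_q$ onto the intersection of a convex
cone with a box.  This intersection contains $m(w^q)$.  So $W_q$ is
non-empty and contractible.

Every $t \in W_q$ satisfies
$$
\ell^{-1/q} a_j \le (\pi_j)_\vee t \le \ell^{1/q} a_j
	\qquad \text{for all $j$.}
$$
Hence the $W_q$ all lie in one compact subset of $\Omega$, and every
accumulation point of a sequence $t_k \in W_{q_k}$ with $q_k \to \infty$
belongs to $F$.  It follows that $F$ is non-empty, and that $W_q \subseteq
V$ for large $q$.  Then $F$ is a retract of the contractible space $W_q$.
\end{proof}

\begin{corollary} \label{cor_contractible}
Let $(D,a)$ be a weighted degeneracy diagram over any small category, with
limit $L$.  If there is a finitely supported $w \: L \to [0,1]$ with
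$(\pi_j)_\vee w = a_j$ for all $j$, then $F(D,a)$ is contractible.
Otherwise it is empty.
\end{corollary}

\begin{proof}
The last claim holds by definition.  Given $w$, let $L' \subseteq L$ be a
finite sublattice that contains its support.  Each $\pi_j|L'$ is
surjective, so only finitely many of these functions are distinct, and
$\pi_j|L'$ determines $a_j = (\pi_j)_\vee w$.  After discarding repetitions
we can apply Proposition~\ref{prop_main}, which shows that $F(D,a) \cap
|\Sd NL'|$ is contractible.

The cell structures on these spaces given by \eqref{eq_box} are compatible
as $L'$ grows.  Finitely generated distributive lattices are finite, so the
$L'$ form a directed system with union $L$.  Hence $F(D,a)$ is a CW
complex, and a directed union of contractible subcomplexes.  It is
therefore contractible.
\end{proof}

\section{Sieves} \label{sec_sieves}

\noindent
A \emph{cocycle} on a category $U$ is an integer valued function $\omega$
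on the morphisms, with $\omega(gf) = \omega(g) + \omega(f)$.  It is a
\emph{coboundary} if there is a function $\phi$ on the objects with
$\omega(f) = \phi(k) - \phi(j)$ for all $f \: j \to k$.  The quotient group
is $H^1(U; \bZ)$.  We preorder the objects of $J$ by writing $j \le k$ if
there is a morphism $j \to k$.  A \emph{class} is an equivalence class for
this preorder.

\begin{proposition} \label{prop_sieves}
A finite category $J$ is admissible if and only if, for every degeneracy
diagram $D$ over $J$, all projections $\lim D \to D_j$ are surjective.
\end{proposition}

\begin{proof}
Suppose that $J$ is admissible.  We use induction on the number of objects.
Let $C$ be a maximal class, and let $U_1, \dots, U_r$ be the connected
components of its complement $U$.  These are sieves, so they are
admissible.  The $D_k$ for $k \in C$ map onto one another.  Hence they all
equal one set $[n]$, and $D$ takes the morphisms in $C$ to the identity.

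Call a morphism \emph{crossing} if it goes from $U$ to $C$.  Consider the
equivalence relation on crossing morphisms generated by $f \sim fg$ and $f
\sim hf$, for $g$ in $U$ and $h$ in~$C$.  The indicator function $\omega$
of an equivalence class is a cocycle on $J$.  Indeed, a composite of two
morphisms is crossing precisely when one factor is, the other factor is
then not crossing, and the composite is equivalent to the crossing factor.
So $\omega$ is the coboundary of some $\phi$, which must be constant on $C$
and on each $U_i$.  Therefore $\omega$ is constant on the morphisms from
$U_i$ to $C$.  This shows that all such morphisms are equivalent.

It follows that they all induce the same function $\psi_i \: \lim (D|U_i)
\to [n]$, provided there are any.  An element of $\lim D$ thus consists of
an element $v \in [n]$ and elements $s^i \in \lim(D|U_i)$, subject to
$\psi_i(s^i) = v$ whenever $\psi_i$ is defined.  By induction the
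projections of $\lim(D|U_i)$ are surjective, and then so is $\psi_i$.
Hence any prescribed value at a single object extends to an element of
$\lim D$.

For the converse, let $\omega$ be a cocycle on a sieve $U$ that is not a
coboundary.  There is a closed zig-zag $f_1, \dots, f_\ell$ in $U$, based
at some object $j_0$, along which the signed sum of the $\omega(f_i)$ is
non-zero.  Choose an integer $M > \sum_i |\omega(f_i)|$.  For $j \in U$ let
$D_j$ be the set of integers $v$ with
$$
-M - \max_g \omega(g) \le v \le M - \min_g \omega(g) \,,
$$
where $g$ ranges over the morphisms in $U$ with source $j$.  This set
contains all integers between $-M$ and $M$.  For $f \: j \to k$ in $U$ the
cocycle identity gives $D_j + \omega(f) \supseteq D_k$.  Let $D_f(v)$ be
the element of $D_k$ nearest to $v + \omega(f)$.  This is a degeneracy
operator, and $D$ is a functor on $U$, because nearest point retractions
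onto nested intervals compose.  Since $U$ is a sieve, we can extend $D$ to
$J$ by setting $D_j = [0]$ for $j \notin U$.

If $s \in \lim D$ and $f \: j \to k$ is in $U$, then $s_k = s_j +
\omega(f)$ as soon as one side of this equation has absolute value less
than $M$.  Suppose that $s_{j_0} = 0$.  Going along the zig-zag, we find
that the successive coordinates of $s$ are the partial signed sums of the
$\omega(f_i)$.  The last of them is $s_{j_0}$, which is a contradiction.
So $\lim D \to D_{j_0}$ is not surjective.
\end{proof}

\section{Asymptotically natural homeomorphisms} \label{sec_homeo}

\noindent
The goal of this section is the following refinement of the theorem of
Fritsch and Puppe.

\begin{proposition} \label{prop_natural}
For each finite simplicial set $X$ there are homeomorphisms $H_q^X \: |\Sd
X| \to |X|$, for $q \ge 1$, such that for every map $f \: X \to Y$ of
finite simplicial sets
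$$
(H_q^Y)^{-1} \circ |f| \circ H_q^X \longto |\Sd f|
$$
uniformly as $q \to \infty$.
\end{proposition}

We view $\Delta^n$ as the space of functions $p \: [n] \to [0,1]$ with sum
$1$, on which an operator $\alpha$ acts by $\alpha_+$.  We write $\langle
x, p \rangle$ for the point of $|X|$ represented by $x \in X_n$ and $p \in
\Delta^n$.  For non-singular $X$ we can send a normal form $[x,t]$ to
$\langle x, p \rangle$ with $p$ proportional to $t^q$.  In general this is
discontinuous along degenerate faces, and we have to correct it.

\begin{definition}
Let $x \in X_n$ and $\emptyset \ne S \subseteq [n]$.  Write the face of $x$
spanned by $S$ as $x|S = y\sigma$, with $y$ non-degenerate and $\sigma$ a
degeneracy operator defined on $S$.  The fibers of $\sigma$ are the
\emph{$x$-blocks} of $S$.  For $S \subseteq S' \subseteq [n]$, let
$R_x(S,S')$ consist of the greatest elements of the non-empty sets $S \cap
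B$, where $B$ is an $x$-block of $S'$.  Put $R_x(\emptyset, S') =
\emptyset$.
\end{definition}

\begin{lemma} \label{lem_blocks}
\textup{(a)}
If $S \subseteq S'$, then two elements of $S$ that lie in the same
$x$-block of $S'$ also lie in the same $x$-block of $S$.

\textup{(b)}
If $\alpha \: [m] \to [n]$ is an operator and $S \subseteq S' \subseteq
[m]$, then $\alpha$ maps $R_{x\alpha}(S,S')$ bijectively onto $R_x(\alpha
S, \alpha S')$.
\end{lemma}

\begin{proof}
(a)
If $x|S' = y\sigma$, then $x|S$ is a degeneracy of a face of $y$, by the
operator $S \to \sigma(S)$.  Its Eilenberg--Zilber operator therefore
factors through $S \to \sigma(S)$.

(b)
If $x|\alpha S' = y\sigma$, then $(x\alpha)|S' = y (\sigma \circ
\alpha|S')$ is an Eilenberg--Zilber decomposition.  So the $x\alpha$-blocks
of $S'$ are the sets $S' \cap \alpha^{-1}(B)$, where $B$ is an $x$-block of
$\alpha S'$.  The operator $\alpha$ maps $S \cap \alpha^{-1}(B)$ onto
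$\alpha S \cap B$, and preserves the greatest element.
\end{proof}

\begin{notation}
For $t \: [n] \to [0,\infty)$ and $c > 0$, put $S_c(t) = \{t \ge c\}$.  For
$x \in X_n$ and $i \in [n]$, let $r_i(t,c)$ be the Lebesgue measure of
$$
\{ u \in (0,1] \mid i \in R_x(S_c(t), S_{uc}(t)) \} \,.
$$
Define $h_{x,q}(t) \: [n] \to [0,\infty)$ by
$$
h_{x,q}(t)(i) = \int_0^\infty r_i(t,c) \, q c^{q-1} \, dc \,.
$$
\end{notation}

The function $h_{x,q}$ is continuous in $t$, by dominated convergence, and
homogeneous of degree $q$.  We have $r_i(t,c) = 0$ for $c > t(i)$, and
$\sum_i r_i(t,c) \ge 1$ for $c \le \max t$.  Hence
\begin{equation} \label{eq_bounds}
h_{x,q}(t) \le t^q \,, \qquad \text{and} \qquad
1 \le \sum_i h_{x,q}(t)(i) \le n+1 \quad \text{for } t \in T^n \,.
\end{equation}
By \eqref{eq_level} and Lemma~\ref{lem_blocks}(b),
$$
\alpha_+ h_{x\alpha,q}(t) = h_{x,q}(\alpha_\vee t)
$$
for every operator $\alpha$.  Let $\bar h_{x,q} \: T^n \to \Delta^n$ be
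$h_{x,q}$ divided by the sum of its values.  Then
$$
H_q^X[x,t] = \langle x, \bar h_{x,q}(t) \rangle
$$
is a well-defined continuous map $|\Sd X| \to |X|$.

\begin{lemma} \label{lem_homeo}
If $x$ is non-degenerate, then $\bar h_{x,q}$ maps the interior of $T^n$
bijectively onto the interior of $\Delta^n$.  Hence $H_q^X$ is a
homeomorphism.
\end{lemma}

\begin{proof}
Let $t$ be positive.  If $uc \le \min t$, then $S_{uc}(t) = [n]$, whose
$x$-blocks are singletons.  So $r_i(t,c) > 0$ for all $c \le t(i)$, and
$h_{x,q}(t)$ is positive.

Let $t \ne t'$ be positive functions.  Let $c_0$ be the least of the
numbers $\min(t(i), t'(i))$ with $t(i) \ne t'(i)$, say $c_0 = t(i) <
t'(i)$.  For $c \le c_0$ we have $S_c(t) = S_c(t')$, and consequently
$r_i(t,c) = r_i(t',c)$.  For $c > c_0$ we have $r_i(t,c) = 0$, whereas
$r_i(t',c) > 0$ for $c \le t'(i)$.  Thus $h_{x,q}(t)(i) < h_{x,q}(t')(i)$.
So $h_{x,q}$ is injective on positive functions.  By homogeneity, $\bar
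h_{x,q}$ is injective on the interior of $T^n$.

The image of that interior is open in the interior of $\Delta^n$, by
invariance of domain.  It is also closed there, since $T^n$ is compact and
$\bar h_{x,q}$ maps boundary to boundary by \eqref{eq_bounds}.  This proves
the first claim.  In view of the normal forms in $|\Sd X|$ and $|X|$, the
map $H_q^X$ is then a continuous bijection of compact Hausdorff spaces.
\end{proof}

\begin{lemma} \label{lem_limit}
Let $x \in X_n$ be any simplex.  Let $q_k \to \infty$ and $p_k \in
\Delta^n$ be sequences such that $p_k^{1/q_k}$ converges to a function $a$.
Then $a \in T^n$, and
$$
(H_{q_k}^X)^{-1} \langle x, p_k \rangle \longto [x,a] \,.
$$
\end{lemma}

\begin{proof}
We have $a \in T^n$ since $1/(n+1) \le \max p_k \le 1$.  It suffices to
show that every subsequence has a further subsequence with the stated
limit, so we pass to subsequences freely.

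We may assume that the $p_k$ have a common support.  Write the
corresponding face of $x$ as $y\sigma$, with $y$ non-degenerate.  A sum of
at most $n+1$ non-negative terms is within a factor $n+1$ of the greatest
term, so $(\sigma_+ p_k)^{1/q_k} \to \sigma_\vee a$.  Replacing $(x, p_k,
a)$ by $(y, \sigma_+ p_k, \sigma_\vee a)$, we may assume that $x$ is
non-degenerate and that each $p_k$ is positive.

By Lemma~\ref{lem_homeo} we have $p_k = \bar h_{x,q_k}(t_k)$ for some $t_k
\in T^n$, and we may assume that $t_k \to t$.  We must prove that $[x,t] =
[x,a]$.  Put $h_k = h_{x,q_k}(t_k)$.  By \eqref{eq_bounds} we have
$h_k^{1/q_k} \to a$ and $a \le t$.  Thus $a$ vanishes outside the support
$S$ of $t$, and it is enough to show that $\max_B a \ge \max_B t$ for each
$x$-block $B$ of $S$.

Choose $\delta > 0$ such that $t_k \ge \delta$ on $S$ for large $k$.  Let
$\beta_k$ be the maximum of $t_k$ on~$B$, and let $\eta_k$ be its maximum
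outside $S$, or $0$ if $S = [n]$.  Then $\beta_k \to \max_B t > 0$ and
$\eta_k \to 0$.  For $k$ large, $\eta_k < c \le \beta_k$ and $0 < u \le
\delta$, we have
$$
S_c(t_k) \subseteq S \subseteq S_{uc}(t_k) \,,
$$
and $S_c(t_k)$ contains an element $i$ of $B$.  By
Lemma~\ref{lem_blocks}(a), the $x$-block of $S_{uc}(t_k)$ that contains $i$
meets $S$ only within $B$.  So $R_x(S_c(t_k), S_{uc}(t_k))$ meets $B$.
Integrating over these $c$ and $u$ gives
$$
\sum_{i \in B} h_k(i) \ge \delta \, (\beta_k^{q_k} - \eta_k^{q_k}) \,.
$$
Taking $q_k$-th roots and passing to the limit, we get $\max_B a \ge \max_B
t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_natural}]
Write $G_q = (H_q^Y)^{-1} \circ |f| \circ H_q^X$.  If the convergence is
not uniform, there are $q_k \to \infty$ and $z_k \in |\Sd X|$ such that the
distance from $G_{q_k}(z_k)$ to $|\Sd f|(z_k)$ is bounded away from zero.
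After passing to a subsequence, $H_{q_k}^X(z_k) = \langle x, p_k \rangle$
for a fixed simplex $x$, and $p_k^{1/q_k}$ converges to some $a$.
Lemma~\ref{lem_limit} for $x$ gives $z_k \to [x,a]$.  The same lemma for
$f(x)$ gives $G_{q_k}(z_k) \to [f(x),a] = |\Sd f|[x,a]$.  This contradicts
the continuity of $|\Sd f|$.
\end{proof}

\section{Changing the homeomorphism type} \label{sec_fiber_product}

\noindent
It remains to see that the simple map $\kappa$ for a fiber product need not
be a near-homeomorphism, and to transfer this example to other indexing
categories.

\begin{proposition} \label{prop_example}
There are maps $X \to Z \leftarrow Y$ of finite $3$-dimensional simplicial
sets such that $|\Sd(X \times_Z Y)|$ and $|\Sd X \times_{\Sd Z} \Sd Y|$ are
not homeomorphic.
\end{proposition}

\begin{proof}
Given a simplicial set $V$ and maps $g_0, g_1 \: \Delta[2] \to V$, let
$V(g_0,g_1)$ be obtained by attaching two copies of $\Delta[3]$ along the
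face $\{0,1,2\}$, one by $g_0$ and one by $g_1$.  Let $\sigma_0, \sigma_1
\: \Delta[2] \to \Delta[1]$ be the two degeneracy maps, and put
$$
X = \Delta[2](\id, \id) \,, \qquad
Y = \Delta[1](\sigma_0, \sigma_1) \,, \qquad
Z = \Delta[0](*,*) \,.
$$
The maps $X \to Z \leftarrow Y$ collapse $\Delta[2]$ and $\Delta[1]$ to
$\Delta[0]$, and are bijective on the complementary sets of simplices.
Hence
$$
X \times_Z Y = (\Delta[2] \times \Delta[1])
	\bigl( (\id,\sigma_0), (\id,\sigma_1) \bigr) \,.
$$
This is a triangulated prism with tetrahedra attached along two different
triangles.  It is a simplicial complex in which each triangle lies in at
most three tetrahedra.  So the points of $|\Sd(X \times_Z Y)| \cong |X
\times_Z Y|$ at which the third local homology group has rank at least $3$
are contained in a graph, namely the $1$-skeleton.

Since $\Sd$ preserves pushouts and injections, the same reasoning applies
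after subdivision.  It shows that $|\Sd X \times_{\Sd Z} \Sd Y|$ is
obtained from $T^2 \times T^1$ by attaching two copies of the ball $T^3$,
along the embeddings of the face $T^2$ given by
$$
t \mapsto \bigl( t, (\max(t(0),t(1)), t(2)) \bigr)
\qquad \text{and} \qquad
t \mapsto \bigl( t, (t(0), \max(t(1),t(2))) \bigr) \,.
$$
These embeddings agree on the non-empty open set where $0 < t(1) <
\min(t(0), t(2))$.  Over that set their common image is the graph of a
continuous function to the interior of the arc $T^1$.  Near a point of this
graph the space consists of four half-spaces glued along a plane, two
coming from $T^2 \times T^1$ and one from each attached ball.  So the third
local homology group has rank $3$ at all points of some $2$-disc.  A
$2$-disc does not embed in a graph, so the two spaces are not homeomorphic.
\end{proof}

\begin{lemma} \label{lem_cospan}
Let $J$ be a finite category with a connected component that has no weakly
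initial object, and let $X \to Z \leftarrow Y$ be maps of simplicial sets.
There is a $J$-diagram with values among $X$, $Y$, $Z$ and $\Delta[0]$,
whose map $\kappa$ is isomorphic to $\Sd(X \times_Z Y) \to \Sd X
\times_{\Sd Z} \Sd Y$.
\end{lemma}

\begin{proof}
We use the preorder from Section~\ref{sec_sieves}.  Every object lies above
some minimal class.  If each object of the given component lay above only
one, that class would be the same throughout the component, and its objects
would be weakly initial.  So we can choose $k$ minimal among the objects
that lie above at least two minimal classes.  Let $C$ be the class of $k$.

Each object strictly below $k$ lies above exactly one minimal class.
Grouping these objects accordingly, we get connected full subcategories
$U_1, \dots, U_r$, with $r \ge 2$, and with no morphisms from one to
another.  Their union with $C$ is a sieve.  Assign $X$ to the objects of
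$U_1$, $Y$ to those of $U_2$, $Z$ to the remaining objects of this sieve,
and $\Delta[0]$ to all other objects.  Assign to each morphism an identity,
one of the two given maps, or the map to $\Delta[0]$.

A cone over this diagram is constant on each $U_i$ and on $C$, and each
$U_i$ has a morphism to $C$.  Hence the limit is $X \times_Z Y$.  Since
$\Sd \Delta[0] = \Delta[0]$, the limit of the subdivided diagram is
likewise $\Sd X \times_{\Sd Z} \Sd Y$, and these identifications are
compatible with $\kappa$.
\end{proof}

\end{document}
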